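\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\def\Orc{\operatorname{Orc}}
\def\dist{\operatorname{dist}}
\def\Hom{\operatorname{Hom}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\HH{\mathbb{H}}
\def\fr{\mathfrak}
\def\wh{\widehat}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\title[Inner derivations and general motion groups]{Norms of inner derivations for multiplier algebras of general motion group $C^*$-algebras.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} Let $A=C^*(\R^N\rtimes L)$, where $N\geq2$ and $L$ is a closed subgroup of $O(N)$. Archbold, Kaniuth and Somerset computed the derivation constant $K(M(A))$ for $L=SO(N)$. We prove the optimal bound $K(M(A))\leq N/2$ for all $L$. We also define a half-integer $\kappa$ from the stabilizers of the action, and show that
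$$K(M(A))=K_s(M(A))=\kappa$$
for every $L$ which is transitive on the unit sphere and for the Cartan motion group of every symmetric space of non-compact type. For every non-trivial connected $L$, the constant $K_s(M(A))$ is $\kappa$ or $\kappa+\frac12$. For disconnected $L$, the constants $K$ and $K_s$ can differ.

\section{Introduction.}

Let $B$ be a $C^*$-algebra with centre $Z(B)$, and let $D(a,B)$ be the inner derivation $x\mapsto ax-xa$. The constant $K(B)\in[0,\infty]$ is the best constant in the inequality
$$\dist(a,Z(B))\leq K(B)\Vert D(a,B)\Vert\qquad(a\in B),$$
and $K_s(B)$ is the best constant for self-adjoint $a$. Stampfli \cite{Sta} obtained the value $\frac12$ for the bounded operators on a Hilbert space. Somerset \cite{Som} showed that $2K_s(B)$ is the connecting order $\Orc(B)$ of the primitive ideal space when $B$ is unital and non-commutative. In particular, it is an integer or $\infty$.

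Archbold, Kaniuth and Somerset \cite{AKSI,AKSII} studied these constants for multiplier algebras. The main theorem of \cite{AKSII} states that, for $A=C^*(\R^N\rtimes SO(N))$ with $N\geq3$,
\begin{equation}\label{old}
K(M(A))=K_s(M(A))=\tfrac12\lceil N/2\rceil.
\end{equation}

\medskip

Here we replace $SO(N)$ by an arbitrary compact linear group. Throughout, $V=\R^N$ with $N\geq2$, $L$ is a closed subgroup of $O(N)$, $G=V\rtimes L$ and $A=C^*(G)$. In Theorem~\ref{sharp} we show that
$$K(M(A))\leq N/2,$$
with equality for $L=O(N)$. Among connected groups $L$ the largest value is $\lfloor N/2\rfloor$.

Exact values are governed by a half-integer $\kappa=\kappa(G)$, defined in Section 3 as a maximum over chains of stabilizers. We prove that
\begin{equation}\label{new}
K(M(A))=K_s(M(A))=\kappa
\end{equation}
whenever $L$ is transitive on the unit sphere (Theorem~\ref{trans}). This contains (\ref{old}), with no division into cases modulo $4$, and also the exceptional value for $N=2$. We prove (\ref{new}) for Cartan motion groups of any rank as well, and list the values (Theorem~\ref{cartan}). For example, the adjoint action of a compact connected semisimple group gives its rank. Theorem~\ref{general} gives the exact value when $L$ is infinite and either fixes a non-zero vector or has a free orbit in $V\oplus V$.

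For every non-trivial connected $L$, we show that $K_s(M(A))$ is $\kappa$ or $\kappa+\frac12$, and that it is $\kappa$ unless there is a tie of a specified kind in the maximum defining $\kappa$ (Theorem~\ref{conn}). We have not been able to decide whether (\ref{new}) holds for all such $L$. It fails for disconnected groups: in Section 9 we find a motion group with $K_s(M(A))=3<K(M(A))$.

\medskip

The general results of \cite{AKSII} do not cover these groups. Their closure hypothesis forces $\Orc(M(A))\leq\Orc(A)+2$ \cite[Corollary 7.4]{AKSII}, whereas for adjoint actions $\Orc(A)=1$ and $\Orc(M(A))$ is twice the rank. The reason is that each stratum in a nested chain can make its own contribution.

Our lower bound (Section 4) iterates ideas from \cite[Section 2]{Som} and \cite[Lemma 7.5]{AKSII} along such a chain. The upper bound (Section 5) reduces to three points of the plane, as does \cite[Theorem 5.2]{AKSII}. In place of explicit walks among signatures, it uses the non-vanishing of a product of differential operators (Lemma~\ref{symbol}). For finite groups, the link between branching distances and intersections of conjugate subgroups appears in \cite{BKK}. Lemmas~\ref{eigen} and~\ref{dickson} adapt to disconnected groups the highest weight semigroup method used in \cite{WZ}. Lemma~\ref{vertex} was suggested by the soul orbit theorem in \cite{Wil}.

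\section{Preliminaries.}

We extend representations of $A$ to $M(A)$, and identify $Z=Z(M(A))$ with $C^b(\wh G)$. By \cite{Sta},
\begin{equation}\label{stam}
\Vert D(a,M(A))\Vert=2\sup\{\dist(\pi(a),\C1):\pi\in\wh G\}.
\end{equation}
Two points of $\wh G$ lie in the same \emph{Glimm class} if $Z$ does not separate them. The space of Glimm classes, with the quotient topology, is completely regular \cite[Theorem 2.6]{Laz} and $\sigma$-compact, hence paracompact. Multipliers of quotients of $A$ lift to $M(A)$ \cite[3.12.10]{Ped}. So, given two disjoint closed subsets of $\wh G$, some positive contraction in $M(A)$ is $1$ on the first and $0$ on the second.

\medskip

Let $Q$ be a compact Lie group, with identity component $Q^0$ and Lie algebra $\fr q$. A \emph{$Q$-module} is a finite-dimensional real representation $W$. We write $W^k$ for the sum of $k$ copies and $\C[W]$ for the polynomial functions on $W$. Two representations \emph{meet} on a subgroup if their restrictions have a common irreducible constituent.

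For $\sigma,\rho\in\wh Q$, write $\sigma\sim_W\rho$ if $\sigma\leq\rho\otimes\C[W]$. This relation is reflexive and symmetric, and $\sim_{W\oplus W'}$ is the composite of $\sim_W$ and $\sim_{W'}$. Trivial summands of $W$ do not affect it, and we ignore them when comparing modules. In any finite-dimensional representation, each vector fixed by the stabilizer $Q_w$ is the value at $w$ of an equivariant polynomial map. Hence
\begin{equation}\label{meet}
\sigma\sim_W\rho\iff\sigma\text{ and }\rho\text{ meet on some }Q_w\ (w\in W),
\end{equation}
and $Q_w$ may be taken to be a principal stabilizer.

Let $J$ be a closed normal subgroup of $Q$. We call a $Q$-module $W$ \emph{large for $Q/J$} if there is a finite-dimensional representation $\phi$ of $Q$ such that every irreducible representation of $Q/J$ occurs in $\phi\otimes\C[W]$. If $\phi$ can be taken trivial, $W$ is \emph{full for $Q/J$}. We do not require $J$ to act trivially on $W$; if it does, $\phi$ may be replaced by its $J$-fixed part. Both properties pass to closed subgroups. If $W$ is full for $Q$ then $\sigma\sim_W\rho$ for all $\sigma,\rho$. For a faithful module $E$, set
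$$c(Q,E)=\min\{k\geq0:E^k\text{ is large for }Q\},$$
$$d(Q,E)=\min\{k\geq0:E^k\text{ is full for }Q\}.$$
By (\ref{meet}), $c\leq d\leq\dim E$.

The branching rules \cite[Chapter IX]{Kna} give the highest weights in the polynomials on $j$ copies of a standard module. They are those with at most $j$ non-zero entries for $SO(n)$, at most $j$ of each sign for $U(n)$, and at most $2j$ for $Sp(n)$. So, if $E$ is $k$ copies of the standard module, then respectively
\begin{equation}\label{class}
c=d=\big\lceil\lfloor n/2\rfloor/k\big\rceil,\qquad c=d=\lceil n/k\rceil,\qquad c=d=\lceil n/2k\rceil.
\end{equation}

\begin{lemma}\label{basic}
{\rm(i)} Let $J\subseteq J'$ be closed normal subgroups of $Q$, and let $W,W'$ be $Q$-modules. If $W$ is large (full) for $Q/J'$ and $W'$ is large (full) for $J'/J$, then $W\oplus W'$ is large (full) for $Q/J$. In particular $c(Q,E)=c(Q^0,E)$.

{\rm(ii)} If $E$ is faithful, some point of $E\oplus\fr q$ has trivial stabilizer.

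{\rm(iii)} Let $B$ be a closed subgroup with $Q=Q^0B$. If $\tau\in\wh Q$ and $0\neq\rho\leq\tau|_B$, then $\tau|_B\leq\rho\otimes\C[\fr q/\fr b]$.
\end{lemma}

\begin{proof}
(i) Let $\phi,\phi'$ be as in the definition. Enlarging $\phi'$, we may assume that it is a representation of $Q$. For $\sigma\in\wh{Q/J}$, the $J'$-fixed part of $\sigma\otimes\overline{\phi'}\otimes\C[W']$ is non-zero, so it contains some $\theta\in\wh{Q/J'}$. Then $\sigma\leq\phi'\otimes\theta\otimes\C[W']\leq\phi'\otimes\phi\otimes\C[W\oplus W']$.

(ii) The centralizer $Q'$ of a maximal torus is the stabilizer of a point of $\fr q$, and its centre has finite index. So $Q'$ has only finitely many principal stabilizers in $E$. Their fixed subspaces cover $E$, so one of them acts trivially.

(iii) The space of $\rho$ generates $\tau$ under the enveloping algebra $U(\fr q)$. Now apply the Poincar\'e--Birkhoff--Witt theorem.
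\end{proof}

We shall need highest weights for disconnected groups \cite[Section IV.2]{KV}. Fix a maximal torus $T$ of $Q$ and the sum $\fr n$ of the positive root spaces. Let $C$ be the normalizer of $(T,\fr n)$, so that $C/T$ is finite. Each $\sigma\in\wh Q$ is given by a pair $(\xi,\alpha)$, where $\xi$ is a dominant weight and $\alpha$ is an irreducible representation of its stabilizer $C_\xi$ in which $T$ acts by $\xi$. All such pairs arise, and $\sigma$ occurs in a representation $\mathcal E$ if and only if $\alpha$ occurs in $\mathcal E^{\fr n}$. If $T\subseteq C'\subseteq C_\xi$ then $|C'/T|\xi$ extends to a character of $C'$, namely $\det\operatorname{ind}_T^{C'}\xi$. This last fact holds for any weight $\xi$.

\begin{lemma}\label{eigen}
Let $W$ be large for $Q/J$, and let $T\subseteq C'\subseteq C$. Let $\Xi$ be the group of characters of $C'$ which are trivial on $T\cap J^0$, and let $\Xi^+$ consist of those which are dominant on $T$. There is $k\geq1$ such that, for every $\chi\in\Xi^+$, the algebra $\C[W]^{\fr n}$ contains a $C'$-eigenvector with character $\chi^k$.
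\end{lemma}

\begin{proof}
The monoid $\Xi^+$ is finitely generated, so it suffices to treat one $\chi$. Let $\eta=\chi|_T$. Infinitely many multiples of $\eta$ are highest weights of representations of $Q/J$. These lie within a bounded distance of the monoid of weights of $\C[W]^{\fr n}$, which is finitely generated \cite[Theorem 9.4]{Gro}. So $\eta$ is in the rational cone of that monoid, and some positive multiple of $\eta$ is the weight of a vector $f\in\C[W]^{\fr n}$. The product $\prod_{g\in C'/T}gf$ is a $C'$-eigenvector whose character is a power of $\chi$ times a character of finite order. Take a suitable power of it.
\end{proof}

\begin{lemma}\label{dickson}
Let $W$ be large for $Q/J$, and let $\sigma_1,\sigma_2,\ldots\in\wh Q$ all meet one finite-dimensional representation on $J$. After passage to a subsequence, $\rho\sim_W\sigma_1$ implies $\rho\sim_W\sigma_n$ for all $n$.
\end{lemma}

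\begin{proof}
Let $\sigma_n$ be given by $(\xi_n,\alpha_n)$. We pass repeatedly to subsequences. First make $C'=C_{\xi_n}$ and $\xi_n|_{T\cap J^0}$ constant. The differences $\xi_n-\xi_1$ then lie in the lattice of $C'$-invariant weights trivial on $T\cap J^0$, and we may assume that they are divisible there by $|C'/T|$. So they extend to characters $\chi_n\in\Xi$, with $\chi_1=1$.

There are only finitely many possibilities for $\alpha_n\otimes\chi_n^{-1}$, and for the class of $\chi_n$ modulo $k$th powers, where $k$ is as in Lemma~\ref{eigen}. Make these constant. Finally make the value of $\xi_n$ on each simple coroot non-decreasing. Now $\alpha_n=\alpha_1\otimes\psi_n^k$ with $\psi_n\in\Xi^+$. Multiplication by an eigenvector with character $\psi_n^k$ takes a copy of $\alpha_1$ in $(\rho\otimes\C[W])^{\fr n}$ to a copy of $\alpha_n$.
\end{proof}

\begin{lemma}\label{symbol}
Let $Q$ be a closed subgroup of a compact Lie group $B$. Let $Y$ be a $Q$-module and let $W_1,W_2,W_3$ be large for $Q/J$. Suppose that $\sigma_1,\sigma_2,\sigma_3\in\wh Q$ have a common constituent on the stabilizer of a point $u$ of
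$$U=\fr b/\fr q\oplus\fr q/\fr j\oplus Y^2.$$
Then there are $\tau\in\wh B$ and irreducible $\rho_i\leq\tau|_Q$ with $\rho_i\sim_{W_i\oplus Y}\sigma_i$ $(1\leq i\leq3)$.
\end{lemma}

\begin{proof}
Let $\Theta$ be the sum of those irreducible representations of $Q/J^0$ which occur in all three $\C[W_i]$. By Lemma~\ref{eigen}, its highest weights include infinitely many multiples of each dominant weight of $Q/J^0$, so they are Zariski dense. Hence the centre of $U(\fr q/\fr j)$ acts faithfully on $\Theta$. Every non-zero ideal of $U(\fr q/\fr j)$ meets the centre, since the associated graded ideal contains a non-zero invariant of the form $\sum|p_l|^2$. So $U(\fr q/\fr j)$ acts faithfully.

Let $\mathcal D(Y)$ be the algebra of differential operators on $Y$ with polynomial coefficients. Then $\mathcal A=U(\fr q/\fr j)\otimes\mathcal D(Y)$ acts faithfully on $\mathcal E=\Theta\otimes\C[Y]$. Let $\mathcal I_i$ be the space of $B$-finite, $Q$-equivariant functions $B\to\mathcal E\otimes\sigma_i$. Each $Q$-invariant element of
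$$U(\fr b)\otimes\mathcal A\otimes\Hom(\sigma_i,\sigma_j)$$
defines a $B$-map $\mathcal I_i\to\mathcal I_j$. Filter these spaces by giving $\fr b$ degree $2$ and the usual generators of $\mathcal A$ degree $1$. If $\fr r$ is an invariant complement of $\fr q$ in $\fr b$, then $S(\fr r)\otimes\operatorname{gr}\mathcal A=\C[U]$.

By hypothesis there are equivariant polynomial maps $p_i:U\to\Hom(\sigma_i,\sigma_{i+1})$ with $p_2(u)p_1(u)\neq0$. Replace them by homogeneous components with $p_2p_1\neq0$, and lift these to invariant elements $\partial_1,\partial_2$. On $\mathcal I_1$, differentiation along an element of $\fr q$ acts as an element of $\mathcal A\otimes\operatorname{End}\sigma_1$ of degree at most $2$. Therefore $\partial_2\partial_1$ acts as a sum $\sum X^\beta\otimes a_\beta$, with $X^\beta$ ordered monomials in a basis of $\fr r$, whose symbol is still $p_2p_1$. In particular some $a_\beta\neq0$.

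For $f\in\mathcal I_1$, any finitely many of the values $X^\beta f(1)$ can be prescribed freely. So $\partial_2\partial_1$ is non-zero on $\mathcal I_1$, and some $\tau\in\wh B$ occurs in all three $\mathcal I_i$. By Frobenius reciprocity, $\tau$ meets $\mathcal E\otimes\sigma_i$ on $Q$. Every constituent of $\mathcal E$ occurs in $\C[W_i\oplus Y]$, so the result follows.
\end{proof}

Taking $J=Q$ and $W_i=Y=0$, we see in particular that
\begin{equation}\label{common}
\rho\sim_{\fr b/\fr q}\rho'\ \Longrightarrow\ \text{some $\tau\in\wh B$ contains both $\rho$ and $\rho'$.}
\end{equation}

\section{Flags and the topology of $\wh G$.}

For $v\in V$, let $S_v=(\fr lv)^\perp$ and let $J_v$ be the kernel of the action of $L_v$ on $S_v$. A vector is \emph{regular} if its stabilizer is principal. We use the following standard facts about slices and principal orbits (see \cite{Bre}).

(a) A small ball about $v$ in $S_v$ is a slice at $v$. All radii $\delta,\delta'$ below are understood to be this small. Each $u$ near $v$ is uniquely of the form $(\exp X)w$ with $X\perp\fr l_v$ small and $w$ in the slice. By uniqueness, $L_u\cap L_v$ fixes $X$ and $w$.

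(b) Let $H$ be a principal stabilizer and let $v$ belong to the fixed space $V^H$. Regular vectors are dense in $V^H$, so by (a) there are vectors in $S_v$ with stabilizer $H$ arbitrarily near $v$. Up to a trivial summand, the $H$-module $S_v$ is $E_v:=\fr l_v/\fr h$, and $J_v$ is the kernel of $H$ on $E_v$. The space $S_v^H$ meets every $L_v^0$-orbit in $S_v$, so the principal stabilizers contained in $L_v$ are conjugate under $L_v^0$.

\medskip

A \emph{flag} $F=(H;v_1,\ldots,v_k)$ consists of a principal stabilizer $H$ and vectors in $V^H$ such that
$$\fr l_{v_1}\supseteq\fr l_{v_2}\supseteq\cdots\supseteq\fr l_{v_k}=\fr h.$$
It \emph{starts at} $v_1$, and it is \emph{proper} if $v_1\neq0$. The groups $J_{v_1}\subseteq\cdots\subseteq J_{v_k}=H$ are normal in $H$. The \emph{cost} of the $j$th step is $c_j=c(J_{v_{j+1}}/J_{v_j},E_{v_j})$. Set
$$m(F)=\sum_{j<k}c_j,\qquad W_F=\bigoplus_{j<k}E_{v_j}^{c_j},\qquad s(F)=\max\{1,d(J_{v_1},V)\}.$$
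By Lemma~\ref{basic}(i), $W_F$ is large for $H/J_{v_1}$, and inserting a vector into $F$ does not decrease $m(F)$. We define
$$\mu=\max_Fm(F),\qquad\mu_1=\max_{F\text{ proper}}m(F),\qquad\kappa=\max_{F\text{ proper}}\Big(m(F)+\frac{1+s(F)}2\Big).$$
These are finite by the next lemma.

\begin{lemma}\label{mu}
$2\mu\leq\dim L/H$.
\end{lemma}

\begin{proof}
The group $J_{v_{j+1}}/J_{v_j}$ acts faithfully on $E_{v_j}/E_{v_{j+1}}$, of dimension $n_j$ say. Its identity component lies in $SO(n_j)$, so $c_j\leq n_j/2$ by (\ref{class}). Sum over $j$.
\end{proof}

For a representation $\rho$ of a closed subgroup $B\subseteq L_v$, let $\pi_{v,\rho}$ be the representation of $G$ induced from the representation $e^{i\langle v,\cdot\rangle}\times\rho$ of $V\rtimes B$. The points of $\wh G$ are the $\pi_{v,\tau}$ with $\tau\in\wh{L_v}$, conjugate pairs giving the same point, and they map $A$ to the compact operators. We identify $\pi_{0,\tau}$ with $\tau\in\wh L$. In general, $\pi_{v,\rho}$ is a sum of copies of precisely those $\pi_{v,\tau}$ for which $\tau$ meets $\rho$. For fixed $\rho$, the map $v\mapsto\pi_{v,\rho}(a)$ on $V^B$ is norm continuous if $a\in A$, and hence strongly continuous if $a\in M(A)$.

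For $\Phi\subseteq\wh{L_v}$, set
$$U(v,\delta,\Phi)=\{\pi_{w,\rho}\in\wh G:w\in S_v,\ \Vert w-v\Vert<\delta,\ \rho\leq\tau|_{L_w}\text{ for some }\tau\in\Phi\}.$$
These sets are open, and those with $\Phi=\{\tau\}$ form a neighbourhood base at $\pi_{v,\tau}$ \cite{Bag,EE}. In particular the \emph{regular points}, those with $v$ regular, are dense. Let $\Phi^i$ be the set of $\tau'\in\wh{L_v}$ such that $\tau'\sim_{S_v^i}\tau$ for some $\tau\in\Phi$. For a closed subgroup $J\subseteq L_v$ and $\nu\in\wh J$, set $\Phi_\nu=\{\tau\in\wh{L_v}:\nu\leq\tau|_J\}$ and
$$X(v,\delta,\nu)=\{\pi_{w,\rho}:w\in S_v^J,\ \Vert w-v\Vert<\delta,\ \rho\in\wh{L_w},\ \nu\leq\rho|_J\}.$$

\begin{lemma}\label{top}
{\rm(i)} Let $\nu\in\wh{J_v}$ and $\varphi\in C_c[0,\delta)$. The function equal to $\varphi(\Vert w-v\Vert)$ on $X(v,\delta,\nu)$ and to $0$ elsewhere is continuous. The set $[v,\nu]=\{\pi_{v,\tau}:\tau\in\Phi_\nu\}$ is a Glimm class. In particular, so is $\wh L$.

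{\rm(ii)} Let $\delta<\delta'$. For any $J$, $\nu$ and $\Phi$,
$$\overline{X(v,\delta,\nu)}\subseteq U(v,\delta',\Phi_\nu),\qquad\overline{U(v,\delta,\Phi)}\subseteq U(v,\delta',\Phi^1).$$
\end{lemma}

\begin{proof}
(i) Here $X(v,\delta,\nu)=U(v,\delta,\Phi_\nu)$. As $\nu$ runs through $\wh{J_v}$ modulo $L_v$, these open sets partition $U(v,\delta,\wh{L_v})$. So the functions are continuous, and they separate $[v,\nu]$ from all other points. Any two members of $\Phi_\nu$ meet on $J_v$, which is a stabilizer in $S_v^N$. By (\ref{meet}) they are joined by a chain in $\wh{L_v}$ whose consecutive terms meet on $H$. Consecutive terms give points of $\wh G$ without disjoint neighbourhoods.

(ii) A point of either closure has the form $\pi_{w,\rho}$ with $w\in S_v$ and $\Vert w-v\Vert\leq\delta$. Choose $\tau\in\wh{L_v}$ containing $\rho$, so that $U(v,\delta',\{\tau\})$ is a neighbourhood of this point. If it meets $X(v,\delta,\nu)$ then $\tau\in\Phi_\nu$. If it meets $U(v,\delta,\Phi)$ then $\tau\in\Phi^1$, by (\ref{meet}).
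\end{proof}

\section{A lower bound for $K_s(M(A))$.}

In this section $L$ is infinite. A \emph{tower of height $n$} is a sequence $b_1,\ldots,b_n$ of positive contractions in $M(A)$ such that
$$\pi(b_{i+1})\neq0\ \Longrightarrow\ \pi(b_i)=1\qquad(\pi\in\wh G).$$
Thus each $\pi(\sum b_i)$ has spectrum in an interval of length $1$. The \emph{support} of the tower is $\{\pi:\pi(b_1)\neq0\}$. The tower \emph{reaches} $\pi_0\in\wh G$ if $\Vert fb_n\Vert\geq|f(\pi_0)|$ for all $f\in Z$. The points reached form a closed union of Glimm classes. If $\pi_0$ is reached, then for all $z\in Z$ and $\epsilon>0$ there is $\pi\in\wh G$ with
\begin{equation}\label{reach}
|z(\pi)-z(\pi_0)|<\epsilon,\qquad\Vert\pi(b_n)\Vert>1-\epsilon.
\end{equation}

\begin{lemma}\label{raise}
Let a tower be supported in $X(v,\delta,\nu)$, and let $c\geq1$ and $\delta'>\delta$. Then $c$ terms can be placed in front of it to form a tower supported in $U(v,\delta',\Phi_\nu^{c-1})$.
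\end{lemma}

\begin{proof}
Take $\delta<\delta_1<\cdots<\delta_c=\delta'$. Put $O_0=X(v,\delta,\nu)$ and $O_i=U(v,\delta_i,\Phi_\nu^{i-1})$. By Lemma~\ref{top}, $\overline{O_{i-1}}\subseteq O_i$. Choose positive contractions $e_i$ equal to $1$ on $\overline{O_{i-1}}$ and to $0$ off $O_i$, and prefix $e_c,\ldots,e_1$.
\end{proof}

\begin{prop}\label{tower}
Let $F$ be a flag starting at $v$, and let $\nu\in\wh{J_v}$, $x\in A$ and $\epsilon,\delta>0$. There is a tower of height $m(F)+1$ which reaches $[v,\nu]$, is supported in $X(v,\delta,\nu)$, and satisfies $\Vert b_1x\Vert<\epsilon$.
\end{prop}

\begin{proof}
It is enough to find a tower of this height which reaches $[v,\nu]$ and satisfies $\sup_\tau\Vert\pi_{v,\tau}(b_1x)\Vert<\epsilon$. Indeed this supremum is continuous in $v$, and we may then multiply termwise by a tower of the central functions in Lemma~\ref{top}(i), equal to $1$ on $[v,\nu]$ and with small support.

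We may assume that the inclusions in $F$ are strict, and we use induction on its length $k$. If $k=1$ then $\fr l_v=\fr h$, so each $\pi_{v,\tau}$ is infinite-dimensional. Take $b_1=1-e$, with $e$ far out in an approximate unit of $A$. Since $\pi_{v,\tau}(e)$ is compact, $\Vert\pi_{v,\tau}(b_1)\Vert=1$.

Let $k>1$, and put $J'=J_{v_2}$ and $c=c_1$. The set $\Psi=\{\tau\in\wh{L_v}:\Vert\pi_{v,\tau}(x)\Vert\geq\epsilon/2\}$ is finite. Choose $\nu'\in\wh{J'}$ containing $\nu$ such that, if $c\geq1$,
\begin{equation}\label{far}
\nu'\not\leq\tau\otimes\C[E_v^{c-1}]\qquad(\tau\in\Psi).
\end{equation}
To see that this is possible, fix any $\nu_0\in\wh{J'}$ containing $\nu$. Each irreducible representation of $J'/J_v$ occurs in $\overline{\nu_0}\otimes\nu'$ for some $\nu'$ containing $\nu$. If (\ref{far}) failed for all these $\nu'$, then $E_v^{c-1}$ would be large for $J'/J_v$.

For small $t\neq0$ the isotropy algebra of $v+tv_2$ is $\fr l_{v_2}$. By (a), there are vectors $w_n\in S_v^H$ with $\fr l_{w_n}=\fr l_{v_2}$ whose distances from $v$ are less than $\delta$ and decrease strictly to $0$. Let $h\in A$ be strictly positive. The inductive hypothesis gives towers $(b_i^{(n)})_i$ of height $m(F)-c+1$ which reach $[w_n,\nu']$, are supported in $X(w_n,\delta_n,\nu')$, and satisfy $\Vert b_1^{(n)}h\Vert<2^{-n}$. For small $\delta_n$ these supports are disjoint, contain no $\pi_{v,\tau}$, and lie in $X(v,\delta,\nu')$, by (a) again.

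The sums $\sum_nb_i^{(n)}$ converge strictly and form a tower which reaches every $[w_n,\nu']$. For $\tau\in\Phi_{\nu'}$, the point $\pi_{v,\tau}$ is a limit of points of these classes. So the tower reaches $[v,\nu]$. If $c=0$ we are done. Otherwise apply Lemma~\ref{raise}. By (\ref{far}), $\Phi_{\nu'}^{c-1}$ is disjoint from $\Psi$, so the new first term vanishes at $\pi_{v,\tau}$ for all $\tau\in\Psi$.
\end{proof}

Let $F$ be proper. We can use the same summation at the origin, taking the $w_n$ to be small positive multiples of $v_1$. Interlacing several such sequences gives the following.

\smallskip
$(*)$ \emph{Given $\nu_1,\ldots,\nu_l\in\wh{J_{v_1}}$, there are $l$ towers of height $m(F)+1$ which reach $\wh L$ and have disjoint supports, the $j$th support lying in $X(0,1,\nu_j)$.}

\begin{thm}\label{lower}
If $L$ is infinite then $K_s(M(A))\geq\mu_1+1$. If also the orbits of $L$ are connected then $K_s(M(A))\geq\kappa$.
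\end{thm}

\begin{proof}
Suppose that towers $(b_i)$ and $(b_i')$ of heights $n$ and $n'$ reach $\wh L$ and have disjoint supports. Put $a=\sum b_i-\sum b'_i$. Then $\Vert D(a,M(A))\Vert\leq1$ by (\ref{stam}). If $z\in Z$ has the value $t$ on $\wh L$, then (\ref{reach}) gives $\Vert a-z\Vert\geq\max\{|n-t|,|n'+t|\}$. Hence $K_s(M(A))\geq(n+n')/2$, and the first assertion follows from $(*)$.

Now let the orbits be connected, and let $F$ be a proper flag with $s=s(F)\geq2$. Put $J=J_{v_1}$ and choose $\nu\in\wh J$ not occurring in $\C[V^{s-1}]$. Apply $(*)$ to $\nu$ and the trivial representation. By Lemma~\ref{raise}, we can raise the height of the first tower by $s-1$, keeping its support in $U(0,2,\Phi_\nu^{s-2})$.

If the two supports met, some $\tau\in\Phi_\nu^{s-2}$ would have a non-zero $J$-fixed part. That part is $L_{v_1}$-invariant and $L=L^0L_{v_1}$, so by Lemma~\ref{basic}(iii) all constituents of $\tau|_J$ would occur in $\C[V]$. As $\nu\leq\tau\otimes\C[V^{s-2}]$, this contradicts the choice of $\nu$. Thus $K_s(M(A))\geq m(F)+(1+s)/2$.
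\end{proof}

\section{Upper bounds for $K(M(A))$.}

Now $L$ is arbitrary again. Fix $a\in M(A)$ with $\Vert D(a,M(A))\Vert\leq2$.

\begin{lemma}\label{step}
Let $H$ be a principal stabilizer, $v\in V^H$ and $\rho\in\wh H$. There is $\lambda\in\C$ such that $\Vert\pi_{v,\rho}(a)-\lambda\Vert\leq1$ and, for all $\omega\in\C$ and $\rho'\sim_{E_v}\rho$,
$$|\lambda-\omega|\leq\Vert\pi_{v,\rho'}(a)-\omega\Vert+1.$$
Consequently $\Vert\pi_{v,\rho}(a)-\omega\Vert\leq\Vert\pi_{v,\rho'}(a)-\omega\Vert+2$.
\end{lemma}

\begin{proof}
Take $w_n\to v$ with $L_{w_n}=H$. By (\ref{stam}) there are scalars $\lambda_n$ with $\Vert\pi_{w_n,\rho}(a)-\lambda_n\Vert\leq1$. By strong continuity, any cluster point $\lambda$ satisfies the first inequality. By (\ref{common}), $\pi_{v,\rho}$ and $\pi_{v,\rho'}$ have a common summand, and this gives the second.
\end{proof}

Let $F=(H;v_1,\ldots,v_k)$ be proper, and let $\sigma\in\wh H$ and $v\in\{v_1,0\}$. We say that $(F,\sigma)$ \emph{controls} $\omega\in\C$ at $v$ if
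\begin{equation}\label{control}
\Vert\pi_{v,\rho}(a)-\omega\Vert\leq2m(F)+1\qquad(\rho\in\wh H,\ \rho\sim_{W_F}\sigma).
\end{equation}
This notion is invariant under conjugation by $L$. By Lemma~\ref{step}, control at $0$ persists when a non-zero vector is prefixed to $F$.

For $v\neq0$, let $\Omega(\pi_{v,\tau})$ be the set of scalars controlled at $v$ by a pair $(F,\sigma)$ such that $F$ starts at $v$ and $\sigma$ meets $\tau$ on $J_v$. Let $\Omega_0$ be the set of scalars controlled at $0$ by some pair, and put $\Omega(\pi)=\overline{\Omega_0}$ for $\pi\in\wh L$. These sets are uniformly bounded and depend only on the Glimm class of $\pi$. If $\pi$ is regular, a flag of length one shows that $\Omega(\pi)$ contains every $\omega$ with $\Vert\pi(a)-\omega\Vert\leq1$.

\begin{lemma}\label{closed}
If $\pi_n\to\pi$ in $\wh G$, $\omega_n\in\Omega(\pi_n)$ and $\omega_n\to\omega$, then $\omega\in\Omega(\pi)$.
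\end{lemma}

\begin{proof}
Write $\pi=\pi_{v,\tau}$. We may assume that $\pi_n=\pi_{w_n,\tau_n}$, where $w_n\in S_v$, $w_n\to v$ and $\tau_n\leq\tau|_{L_{w_n}}$. The result is clear if $w_n=0$ infinitely often, so let $w_n\neq0$. Let $(F_n,\sigma_n)$ control $\omega_n$ at $w_n$, as in the definition of $\Omega(\pi_n)$. Conjugating by $L_v$, we may assume that the flags have the same group $H$.

The $H$-modules $E_{w_n}$ and $W_{F_n}$ embed in $V^N$, so they fall into finitely many isomorphism classes. We may therefore assume that $J=J_{w_n}$, $W=W_{F_n}$ and $m(F_n)$ are constant. Each $\sigma_n$ meets $\tau$ on $J$. By Lemma~\ref{dickson} we may assume that $\rho\sim_W\sigma_1$ implies $\rho\sim_W\sigma_n$ for all $n$. Strong continuity now gives (\ref{control}) for $F_1$, $\sigma_1$ and $v$.

If $v=0$, this finishes the proof. Otherwise prefix $v$ to $F_1$. This adds some $c$ to $m(F_1)$ and adds $E_v^c$ to $W$, so (\ref{control}) is preserved by Lemma~\ref{step}. Finally, $\sigma_1$ meets $\tau$ on $J_v\subseteq J$.
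\end{proof}

\begin{prop}\label{radius}
Let $R\geq2\mu_1+1$. Suppose that $\Omega_0$ lies in a closed disc of radius $R$, or that $a$ is self-adjoint and $\Omega_0$ has diameter at most $2R$. Then $\dist(a,Z)\leq R+1$.
\end{prop}

\begin{proof}
First let $\pi\in[v,\nu]$ with $v\neq0$, and let $\omega_1,\omega_2,\omega_3\in\Omega(\pi)$ be controlled by pairs $(F_i,\sigma_i)$. Conjugating by $L_v$, we can make each $\sigma_i$ contain $\nu$. Conjugating by $L_v^0$, which fixes $\nu$, we can then make the three groups $H$ equal. By Lemma~\ref{basic}(ii), some point of $E_v\oplus\fr h/\fr j_v$ has stabilizer $J_v$. Lemma~\ref{symbol}, with $B=L_v$ and $Y=0$, gives $\tau\in\wh{L_v}$ such that
$$\Vert\pi_{v,\tau}(a)-\omega_i\Vert\leq2m(F_i)+1\leq R\qquad(1\leq i\leq3).$$
Any point of the numerical range of $\pi_{v,\tau}(a)$ is within $R$ of each $\omega_i$. By Helly's theorem, $\Omega(\pi)$ lies in a closed disc of radius $R$.

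In the self-adjoint case, replace each $\Omega(\pi)$ by $\Omega(\pi)\cap\R$. In both cases all the sets $\Omega(\pi)$ now lie in discs of radius $R$. Let $\epsilon>0$, and for $t\in\C$ put
$$O_t=\{\pi:|\omega-t|<R+\epsilon\text{ for all }\omega\in\Omega(\pi)\}.$$
These are unions of Glimm classes, and they are open by Lemma~\ref{closed}. They cover $\wh G$ as $t$ runs through a bounded set. Take a subordinate partition of unity $(f_t)$ and put $z=\sum tf_t\in Z$. By convexity, $|\omega-z(\pi)|<R+\epsilon$ for $\omega\in\Omega(\pi)$. So $\Vert\pi(a-z)\Vert\leq R+1+\epsilon$ at all regular points, and these are dense.
\end{proof}

Let $R=2r+e\geq2\mu_1+1$ be an integer, with $e\in\{0,1\}$. We say that $G$ has \emph{property $(P_R)$} if any three pairs $(F_i,\sigma_i)$, with $F_i$ proper, can be conjugated so that they have the same group $H$ and there are $\rho_i\in\wh H$ with
$$\rho_i\sim_{W_{F_i}\oplus V^{r-m(F_i)}}\sigma_i$$
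which are all equal (if $e=0$) or all contained in one $\tau\in\wh L$ (if $e=1$).

\begin{thm}\label{upper}
Let $R=2r+e\geq2\mu_1+1$ be as above.

{\rm(i)} If $G$ has $(P_R)$ then $K(M(A))\leq(R+1)/2$.

{\rm(ii)} Let $J$ be a closed normal subgroup of $H$, and let $Y$ be an $H$-module such that $V^e\oplus\fr h/\fr j\oplus Y^2$ is full for $H$. Suppose that every proper flag has a conjugate $F$, with group $H$, such that $W_F\oplus V^{r-m(F)}$ contains the direct sum of $Y$ and a module which is large for $H/J$. Then $G$ has $(P_R)$.
\end{thm}

\begin{proof}
(i) Let $(F_i,\sigma_i)$ control $\omega_i$ at $0$ $(1\leq i\leq3)$, and recall that $E_0=V$ up to a trivial summand. If $e=1$, Lemma~\ref{step} gives $\Vert\tau(a)-\omega_i\Vert\leq2r+1$. If $e=0$ then $r>m(F_i)$, so there are $\rho_i'\sim_V\rho_1$ with $\Vert\pi_{0,\rho_i'}(a)-\omega_i\Vert\leq2r-1$. The scalar attached to $\rho_1$ in Lemma~\ref{step} is then within $2r$ of each $\omega_i$. In both cases the three points lie in a disc of radius $R$. Apply Helly's theorem and Proposition~\ref{radius}.

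(ii) By (\ref{meet}), each $\sigma_i$ contains the trivial representation of a principal stabilizer of the full module. Apply Lemma~\ref{symbol} with $B=H$ if $e=0$, and with $B=L$ if $e=1$.
\end{proof}

\section{Transitive groups and the bound $N/2$.}

\begin{thm}\label{general}
Every $G$ has $(P_{2\mu+1})$, so $K(M(A))\leq\mu+1$. Suppose that $L$ is infinite, and that $\mu_1=\mu$ or $d(H,V)\leq1$. Then $G$ has $(P_{2\mu_1+1})$ and
$$K(M(A))=K_s(M(A))=\mu_1+1.$$
This applies if $L^0$ fixes a non-zero vector, and if $L$ has a free orbit in $V\oplus V$.
\end{thm}

\begin{proof}
Prefixing $0$ to a flag $F$ shows that $W_F\oplus V^{\mu-m(F)}$ is large for $H$. By Lemma~\ref{basic}(ii), Theorem~\ref{upper} applies with $R=2\mu+1$, $J=1$ and $Y=0$. If $d(H,V)\leq1$, it applies with $R=2\mu_1+1$, $J=H$ and $Y=0$. The lower bound is Theorem~\ref{lower}.

A non-zero vector fixed by $L^0$ can replace $0$ in any flag, so that $\mu_1=\mu$. If $L$ has a free orbit in $V\oplus V$ then $H$ has one in $V$, so that $d(H,V)\leq1$.
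\end{proof}

When the orbits are connected, the value $\mu_1+1$ here equals $\kappa$, by Theorem~\ref{lower}.

\begin{thm}\label{trans}
If $L$ is transitive on the unit sphere, with stabilizer $H$, then $G$ has $(P_{2\kappa-1})$ and
$$K(M(A))=K_s(M(A))=\kappa=\tfrac12\big(1+\max\{1,d(H,V)\}\big).$$
\end{thm}

\begin{proof}
Every proper flag has $m(F)=0$ and $s(F)=R:=\max\{1,d(H,V)\}$. Apply Theorem~\ref{lower}, and Theorem~\ref{upper} with $J=H$ and $Y=V^r$.
\end{proof}

For $L=SO(N)$ we have $d(H,V)=\lfloor(N-1)/2\rfloor$. This gives (\ref{old}), and the value $1$ for $N=2$ found in \cite{AKSI}.

\begin{thm}\label{sharp}
Let $N\geq2$. As $L$ runs through the closed subgroups of $O(N)$, the maximum of $K(M(C^*(\R^N\rtimes L)))$ is $N/2$. As $L$ runs through the closed connected subgroups, the maximum is $\lfloor N/2\rfloor$. The same statements hold for $K_s$.
\end{thm}

\begin{proof}
If $L$ is not transitive on the sphere then $\dim L/H\leq N-2$. By Lemma~\ref{mu} and Theorem~\ref{general}, $K(M(A))\leq\lfloor N/2\rfloor$. For $N\geq3$ the group $SO(N-1)$ attains this value, since it fixes a vector and has $\mu=\lfloor(N-2)/2\rfloor$. For $N=2$ use $SO(2)$.

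If $L$ is transitive then $H\subseteq O(N-1)$ has a free orbit in $V^{N-1}$. Thus $d(H,V)\leq N-1$, and $K(M(A))\leq N/2$ by Theorem~\ref{trans}. Equality holds for $O(N)$: every stabilizer of $O(N-1)$ in $V^{N-2}$ contains a reflection, so the determinant does not occur in $\C[V^{N-2}]$. If $L$ is connected and $N\geq3$, then $H\subseteq SO(N-1)$ has a free orbit in $V^{N-2}$, and so $K(M(A))\leq(N-1)/2$.
\end{proof}

\section{The case of connected orbits.}

To estimate the diameter of $\Omega_0$ in general, we must compare two unrelated flags. We begin with two more facts about large modules.

\begin{lemma}\label{two}
{\rm(i)} If $W$ and $W'$ are large for $Q/J$, then some stabilizer in $W\oplus W'$ has finite image in $Q/J$.

{\rm(ii)} If $W$ is large for $Q$ and $Y^2$ is full for $Q$, then $W\oplus Y$ is full for $Q$.
\end{lemma}

\begin{proof}
(i) Let $\Lambda,\Lambda'$ be the images in $B=Q/J$ of principal stabilizers of $W,W'$. Let $\fr r,\fr r'\subseteq\fr b$ be the orthogonal complements of their Lie algebras. By Lemma~\ref{eigen} and (\ref{meet}), every dominant weight of $B^0$ has a positive multiple whose representation contains a $\Lambda^0$-fixed vector $u\neq0$. Let $z$ maximize $|\langle z,u\rangle|$ on the orbit of a unit highest weight vector. The projectivized orbit is a complex submanifold, so $\langle Xz,u\rangle=\langle Xz,z\rangle\langle z,u\rangle$ for all $X\in\fr b$. Hence $X\mapsto\langle Xz,z\rangle$ vanishes on the Lie algebra of $\Lambda$.

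Thus $\fr r$ meets a dense set of adjoint orbits, and by compactness it meets all of them. The same holds for $\fr r'$. By Sard's theorem there is $y\in\fr r$ with $[\fr b,y]+\fr r=\fr b$, which means that $\Lambda_y$ is finite. Conjugate $\Lambda'$ so that $y\in\fr r'$. The slice module at the base point of $B/\Lambda\times B/\Lambda'$ is $\fr r\cap\fr r'$, so some point of this space has finite stabilizer. Lift it to $W\oplus W'$.

(ii) Let $\sigma\in\wh Q$. Since $\mathcal D(Y)\cong\C[Y^2]$ as a representation, there is a non-zero equivariant differential operator $\partial:\C[Y]\to\C[Y]\otimes\sigma$. Choose a highest weight vector $f$, of weight $\eta$, with $\partial f\neq0$. By Lemma~\ref{eigen}, $\C[W]^{\fr n}$ contains a $C_\eta$-eigenvector whose character $\chi$ extends $k\eta$ for some $k\geq1$.

The elementary symmetric functions of the polynomials $\chi(g)^{-1}(gf)^k$ $(g\in C_\eta/T)$ are eigenvectors for powers of $\chi$, and $f$ is integral over the algebra they generate. On a dense open set, $f$ is therefore locally an analytic function of them. As $\partial$ is a differential operator, it cannot vanish on that algebra. So $\partial$ is non-zero on an eigenvector in $\C[Y]^{\fr n}$ with character $\chi^j$, for some $j\geq0$. This vector generates a representation $\theta\in\wh Q$ which also occurs in $\C[W]$, and $\theta\sim_Y\sigma$.
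\end{proof}

A \emph{vertex} is a unit vector in some $V^H$ whose isotropy algebra is maximal among those of the non-zero vectors in $V^H$. By (b), the choice of $H\subseteq L_v$ is immaterial.

\begin{lemma}\label{vertex}
Let $x$ be regular, with stabilizer $H$. Let $v,v'$ be distinct vertices, each maximizing $\langle\cdot,x\rangle$ on its orbit. Then $v,v'\in V^H$ and $J_v\cap J_{v'}=1$.
\end{lemma}

\begin{proof}
The maximum condition gives $v,v'\in S_x\subseteq V^H$. Put $J=J_v\cap J_{v'}$, and suppose that $E=(V^J)^\perp\neq0$. Let $\fr e$ be the sum of the non-trivial $J$-isotypic components of $\fr j^\perp\subseteq\fr l$. For $z\in V^J$, define $\phi_z:\fr e\to E$ by $\phi_z(X)=Xz$. For $z\in\{x,v,v'\}$ the group $J$ acts trivially on $S_z$ and on $\fr l_z/\fr j$. So $\phi_z$ is bijective and $L_z^0$ normalizes $J$.

The form $\langle Xv,X'x\rangle$ on $\fr e$ is symmetric because $x\perp\fr lv$, and it is non-negative by the maximum condition. So $\phi_v\phi_x^{-1}$ is positive definite, and likewise $\phi_{v'}\phi_x^{-1}$. Hence the eigenvalues $t_i$ of $\phi_v^{-1}\phi_{v'}$ are positive.

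We claim that the functional $\ell(z)=\operatorname{tr}(\phi_v^{-1}\phi_z)$ on $V^J=\fr l^Jv\oplus S_v$ equals $\langle z,v\rangle\dim E$. If $X\in\fr l^J$ then $\phi_{Xv}=X\phi_v-\phi_v\operatorname{ad}X$, so $\ell(Xv)=0$. On $S_v$, both functionals are $L_v^0$-invariant, so we need only consider $L_v^0$-fixed vectors $z\in S_v$. These lie in $V^H$ by (b). The operator $\phi_z\phi_v^{-1}$ is symmetric, so it has a real eigenvalue $t$. Then $z-tv$ is annihilated by $\fr l_v$ and by a non-zero element of $\fr e$. Since $v$ is a vertex, $z=tv$, and the claim follows.

Applying the claim to both $v$ and $v'$, we obtain
$$2\dim E\leq\sum(t_i+t_i^{-1})=2\langle v,v'\rangle\dim E.$$
This forces $v=v'$, a contradiction.
\end{proof}

\begin{thm}\label{conn}
Let $L$ be infinite with connected orbits. Then
$$K_s(M(A))\in\{\kappa,\kappa+\tfrac12\}\qquad\text{and}\qquad K(M(A))\leq\tfrac{2}{\sqrt3}\kappa+\tfrac12.$$
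Moreover $K_s(M(A))=\kappa$, except possibly when the maximum defining $\kappa$ is attained by two flags which have the same value of $s$ and start at vertices in different orbits.
\end{thm}

\begin{proof}
Let $(F,\sigma)$ and $(F',\sigma')$ control $\omega$ and $\omega'$ at $0$. By prefixing, we may assume that the flags start at vertices $v$ and $v'$. For almost every regular $x$, the function $\langle\cdot,x\rangle$ has a unique maximum on each of the two orbits. After conjugation, $v$ and $v'$ are these maximum points and both flags have the group $H=L_x$. By Lemma~\ref{vertex}, either $v=v'$, or the orbits differ and $J_v\cap J_{v'}=1$.

Suppose that $s(F)\leq s(F')$, and put
$$s_0=2\kappa-1-m(F)-m(F')\geq\tfrac12\big(s(F)+s(F')\big).$$
Let $s=s_0+1$ if $v\neq v'$ and $s_0=s(F)$; this can happen only in the exceptional situation of the theorem. Otherwise let $s=s_0$. We show that $U=W_F\oplus V^s\oplus W_{F'}$ is full for $H$.

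The module $W_F\oplus V^{s-1}$ is large for $H/J_{v'}$. This is clear if $v=v'$, and otherwise it is even large for $H$, because $s-1\geq d(J_v,V)$. By Lemma~\ref{two}(i), some stabilizer in $W_F\oplus V^{s-1}\oplus W_{F'}$ has finite image in $H/J_{v'}$. That image has a free orbit in $E_{v'}$, which embeds in $V$. So the principal stabilizers of $U$ lie in $J_{v'}$, and by (\ref{meet}) it suffices to show that $U$ is full for $J_{v'}$. If $v=v'$, this holds because $s\geq s(F')$. If $v\neq v'$ then $J_{v'}$ embeds in $H/J_v$, so $W_F$ is large for $J_{v'}$. Since $2s\geq s(F')$, Lemma~\ref{two}(ii) applies with $Y=V^s$.

Thus there is a chain $\sigma\sim_{W_F\oplus V^{s-1}}\rho\sim_V\rho'\sim_{W_{F'}}\sigma'$. By Lemma~\ref{step} and (\ref{common}),
$$|\omega-\omega'|\leq\big(2m(F)+2s-1\big)+\big(2m(F')+1\big).$$
So $\Omega_0$ has diameter at most $4\kappa$, and at most $4\kappa-2$ outside the exceptional situation. By Jung's theorem it lies in a disc of radius $4\kappa/\sqrt3$. The result follows from Proposition~\ref{radius}, Theorem~\ref{lower} and the integrality of $2K_s$.
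\end{proof}

\section{The case of Cartan motion groups.}

We first deal with direct products. For connected $L$, Lemma~\ref{basic}(iii) shows that $(P_R)$ implies $(P_{R+1})$.

\begin{prop}\label{product}
Let $G=G'\times G''$, where $L'$ and $L''$ are connected and non-trivial. Suppose that the factors, with invariants $\mu',\kappa'$ and $\mu'',\kappa''$, have $(P_{2\kappa'-1})$ and $(P_{2\kappa''-1})$ respectively. Then $G$ has $(P_{2\kappa-1})$, and
$$\mu=\mu'+\mu'',\qquad\kappa=\max\{\kappa'+\mu'',\kappa''+\mu'\}.$$
\end{prop}

\begin{proof}
Let $k$ be the stated maximum. A flag $F$ of $G$ projects to flags $F'$ and $F''$, and the cost of each step is the larger of the two projected costs. Conversely, flags of the factors can be run one after the other, and their costs then add. This gives $\mu=\mu'+\mu''$ and $\kappa\geq k\geq\mu_1+1$.

Write $2k-1=2r+e$, and let $F^*$ be $F'$ with its zero vectors deleted. The $V'$-part of $W_F\oplus V^{r-m(F)}$ contains $W_{F^*}\oplus(V')^{r-\mu''-m(F^*)}$, and $G'$ has $(P_{2(r-\mu'')+e})$. The same holds for the other factor. Taking tensor products, we see that $G$ has $(P_{2k-1})$. Theorems~\ref{lower} and~\ref{upper} now give $\kappa\leq k$.
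\end{proof}

Let $\fr g=\fr l\oplus\fr p$ be a Cartan decomposition of a real semisimple Lie algebra without compact ideals. By its \emph{Cartan motion group} we mean $G=\fr p\rtimes L$, where $L$ is the connected subgroup of $SO(\fr p)$ with Lie algebra $\operatorname{ad}\fr l$. The group in (\ref{old}) comes from $\fr{so}(N,1)$.

\begin{thm}\label{cartan}
Every Cartan motion group satisfies $K(M(A))=K_s(M(A))=\kappa$. If $\fr g$ has simple ideals $\fr g_1,\ldots,\fr g_l$, then
$$\kappa=\max_i\Big(\kappa(\fr g_i)+\sum_{j\neq i}\mu(\fr g_j)\Big).$$
In real rank one, $\kappa=\frac12(1+\max\{1,\mu\})$, where $\mu=\lfloor n/2\rfloor$, $n$, $\lceil n/2\rceil$, $1$ for $\fr{so}(n+1,1)$, $\fr{su}(n+1,1)$, $\fr{sp}(n+1,1)$, $\fr f_{4(-20)}$ respectively $(n\geq1)$. For simple $\fr g$ of real rank at least two the values are as follows, with $t=\max\{1,\lceil n/2\rceil\}$.
$$\begin{array}{l|l|l}
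\fr g&\mu&\kappa\\ \hline
\text{split}&0&1\\
\text{complex, of rank }q&q&q\\
\fr{so}(q+n,q)&\lfloor n/2\rfloor&\mu+1\\
\fr{su}(q,q)&q-1&q\\
\fr{su}(q+n,q),\ n\geq1&q+n-1&q+n-1\\
\fr{sl}(n,\HH),\ n\geq3&n&\mu+1,\text{ but $3$ if }n=3\\
\fr{so}^*(2n),\ n\geq5&\lceil n/2\rceil&\mu+1,\text{ but $3$ if }n=5\\
\fr{sp}(q+n,q)&q+\max\{t-1,\lceil n/4\rceil\}&\mu+1\text{ if }q\geq4\\
&&t+3\text{ if }q=3\\
&&\max\{3,t+1\}\text{ if }q=2\\
\fr e_{6(2)}&2&3\\
\fr e_{7(-5)}&3&4\\
\fr e_{6(-14)},\fr e_{6(-26)},\fr e_{7(-25)},\fr e_{8(-24)}&4&5
\end{array}$$
\end{thm}

\begin{proof}
By Proposition~\ref{product} and Theorems~\ref{lower} and~\ref{upper}, it suffices to establish the values and $(P_{2\kappa-1})$ for simple $\fr g$. Here $H$ is the centralizer of a maximal abelian subspace of $\fr p$. As an $H$-module, $V$ is the sum of the positive restricted root spaces, up to a trivial summand. For the root data see \cite[Appendix C]{Kna}.

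\emph{Rank one.} By Theorem~\ref{trans}, we need only check that $\mu=c(H,V)$ and $d(H,V)$ both have the stated value. For the first two families this is (\ref{class}). For $Sp(n)Sp(1)$ acting on $\HH^n\oplus\R^3$, use also Lemma~\ref{basic}(i), since $\R^3$ is full for $H/Sp(n)=SO(3)$. For $Spin(7)$ on $\R^7\oplus\R^8$, the principal stabilizer is $SU(3)\subseteq Spin(6)$. The representation $(m_1,m_2,m_3)$ contains the representation $(m_2,m_2,m_3)$ of $Spin(6)$, which has an $SU(3)$-fixed vector. So $c=d=1$.

\emph{The values of $\mu$ and $\mu_1$ in higher rank.} The space $S_v$ is the centralizer of $v$ in $\fr p$. As in the proof of Proposition~\ref{tower}, each vector of a flag can be moved into a small slice at the preceding one without changing its isotropy algebra. So, up to conjugacy, the isotropy algebras of a flag are given by a chain of subsets of the simple restricted roots $\alpha_1,\ldots,\alpha_q$.

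To find $\mu$, we therefore adjoin these roots one at a time, in all possible orders, and take the largest total cost. To find $\mu_1$, we omit the last step. Each step \emph{brings in} an ideal of $\fr h$, namely the part which acts non-trivially for the first time. Its cost is the value of $c$ for that ideal on the root spaces spanned so far.

For the split and complex algebras, $\fr{su}(q,q)$, $\fr{sl}(n,\HH)$, $\fr{so}^*(2n)$, $\fr e_{6(2)}$ and $\fr e_{7(-5)}$, the algebra $\fr h$ is a sum of copies of $\R$ and $\fr{sp}(1)$. The number of summands is the listed value of $\mu$. A single summand costs $1$, so by Lemma~\ref{basic}(i) a step costs at most the number of summands it brings in. Equality holds throughout if the roots of multiplicity one come last. Indeed two summands then enter together only as $SO(4)$ or $U(2)$ on one copy of $\R^4$. The last step can be arranged to bring in nothing, so that $\mu_1=\mu$, except for the complex algebras, $\fr{sl}(3,\HH)$ and $\fr{so}^*(10)$. For these, $\mu_1=\mu-1$.

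For $\fr{so}(q+n,q)$, all of $\fr h=\fr{so}(n)$ enters at one step, which costs most when it comes first. The same is true of $\fr h=\fr{so}(8)$ for $\fr e_{6(-26)}$, $\fr e_{7(-25)}$ and $\fr e_{8(-24)}$. For $\fr e_{6(-14)}$ we have $\fr h=\fr u(4)$. The first step gives either $U(4)$ on $\C^4$ or $SO(6)$ on $\R^6$, and the totals are $4+0$ and $3+1$. In all these cases $\mu_1=\mu$.

For $\fr{su}(q+n,q)$ with $n\geq1$, each $\alpha_i$ with $i<q$ brings in a circle. The root $\alpha_q$ brings in $\fr u(n)$ at cost at most $n$, with equality if it comes first. So $\mu=q+n-1$ and $\mu_1=\mu-1$.

For $\fr{sp}(q+n,q)$ we have $\fr h=\fr{sp}(1)^q\oplus\fr{sp}(n)$. If $\alpha_q$ precedes $\alpha_{q-1}$, it brings in $\fr{sp}(1)\oplus\fr{sp}(n)$ at cost $t$. Otherwise it brings in $\fr{sp}(n)$ at cost at most $\lceil n/4\rceil$, with equality if $\alpha_{q-2}$ has not yet been adjoined. Each other step costs the number of copies of $\fr{sp}(1)$ it brings in. This gives $\mu$. It also gives $\mu_1=\mu$, $t+2$, $\max\{2,t\}$ for $q\geq4$, $q=3$, $q=2$ respectively.

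\emph{The upper bound in higher rank.} In every row, the last entry is $\mu_1+1$. It remains to prove $(P_{2\mu_1+1})$, for then $\mu_1+1\leq\kappa\leq K(M(A))\leq\mu_1+1$. By Theorem~\ref{general}, only the cases with $\mu_1<\mu$ need attention.

For complex $\fr g$ the group $H$ is a torus, so it has a free orbit in $V$. For $\fr{so}^*(10)$, the group $H=(SU(2)^2\times U(1))/\{\pm1\}$ acts on $\Lambda^2(\C^2\oplus\C^2\oplus\C)$. Generic vectors in the two summands $\C^2\otimes\C$ leave a circle, which has a free orbit in $\C^2\otimes\C^2$. For $\fr{sl}(3,\HH)$, the principal stabilizer of $H=Sp(1)^3/\{\pm1\}$ is a circle in the diagonal $SO(3)$, and this has a fixed vector in every representation. So $d(H,V)=1$ in these three cases, and Theorem~\ref{general} applies.

For $\fr{su}(q+n,q)$, use Theorem~\ref{upper}(ii) with $Y=0$ and $J$ the centre of $H$. The module $V\oplus\fr h/\fr j$ is full by Lemma~\ref{basic}(ii). If $\alpha_q(v_1)=0$ then $J_{v_1}\subseteq J$, so $W_F$ is large for $H/J$. Otherwise $\mu_1-m(F)\geq n-1$, and $V^{n-1}$ is large for $H/J$. Indeed $H=J$ if $n=1$, while $H$ has a free orbit in $V^{n-1}$ if $n\geq2$, because $q(n-1)\geq n$.

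For $\fr{sp}(q+n,q)$, the root spaces on which $Sp(n)$ acts trivially have principal stabilizer $Sp(n)$. The others form $q$ copies of $\HH^n$. If $q=3$ and $\mu_1<\mu$ then $n\leq2$, so $d(H,V)=1$. If $q=2$, use Theorem~\ref{upper}(ii) with $J=H$ and $Y=\fr g_{\alpha_2}^{\mu_1-2}$. The module $Y$ lies in $W_F\oplus V^{\mu_1-m(F)}$ for each of the three types of proper flag. Finally, $V\oplus Y^2$ contains $2\mu_1-2\geq t$ copies of $\HH^n$, so it is full by (\ref{meet}) and (\ref{class}).
\end{proof}

For complex $\fr g$ the action is the adjoint action of $L$, and the theorem gives $\Orc(M(A))=2\operatorname{rank}L$. On the other hand, each $L_v$ is connected, and two of its irreducible representations with the same central character have a common weight. So no two points of a Glimm class have disjoint neighbourhoods, and $\Orc(A)=1$.

\section{A motion group for which $K$ and $K_s$ differ.}

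\begin{thm}\label{example}
Let $G_0=\C^3\rtimes U(3)$ and $G=(G_0\times G_0)\rtimes\mathbb Z_2$, where $\mathbb Z_2$ interchanges the factors. Then
$$K_s(M(A))=3\qquad\text{and}\qquad K(M(A))\geq3+\tfrac1{14}.$$
\end{thm}

\begin{proof}
Here $H=U(2)\times U(2)$. After conjugation and prefixing, every proper flag starts at a vector $v=(u,0)$. Then $J_v=U(2)\times1$, $m(F)=2$, and $W_F$ is full for $H/J_v$. So $\mu_1=2$ and $K_s(M(A))\geq3$.

For $\omega\in\Omega_0$ there is thus $\sigma\in\wh{U(2)}$ with $\Vert\pi_{0,\sigma\otimes\rho}(a)-\omega\Vert\leq5$ for all $\rho\in\wh{U(2)}$. Let $\omega',\sigma'$ be another such pair, and let $\tau,\tau'\in\wh{U(3)}$ contain $\sigma,\sigma'$. An irreducible representation of $L$ which contains $\tau\otimes\tau'$ also contains $\tau'\otimes\tau$. Hence $|\omega-\omega'|\leq10$, and $K_s(M(A))\leq3$ by Proposition~\ref{radius}.

For $j=0,1,2$, let $X_j$ be the closure in $\wh{G_0}$ of $\{\pi_{tu,\det^j}:t>0\}$. These sets are disjoint, because an irreducible representation of $U(3)$ contains the character $\det^j$ of $U(2)$ only if the middle entry of its signature is $j$. Let $\zeta=e^{2\pi i/3}$. Lifting and functional calculus give a normal multiplier $y$ of $C^*(G_0)$ which equals $\zeta^j$ on $X_j$ and has spectrum in the triangle with vertices $1,\zeta,\zeta^2$. Put $b=\frac12(y\otimes1+1\otimes y)$, regarded as a contraction in $M(A)$.

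By $(*)$ there are towers $(b_{j1},b_{j2},b_{j3})$ which reach $\wh L$ and have disjoint supports lying in the sets $X(0,1,\det^j)$. For $\pi$ in the $j$th support, the normal operator $\zeta^{-j}\pi(b)$ has spectrum in the triangle with vertices $1,\frac12e^{\pm\pi i/3}$. This triangle lies in the unit disc about $\gamma=8/7$. Put $p=\sum_jb_{j1}$ and
$$a=(1-p)^{1/2}b(1-p)^{1/2}+\sum_j\zeta^j\big((\gamma+1)b_{j1}+2b_{j2}+2b_{j3}\big).$$

We check that every $\pi(a)$ is within $1$ of a scalar. Outside the three supports, $\pi(a)=\pi(b)$. If $\pi$ is in the $j$th support and $\pi(b_{j2})=0$, then
$$\zeta^{-j}\pi(a)-\gamma=\pi\big((1-p)^{1/2}(\zeta^{-j}b-\gamma)(1-p)^{1/2}+p\big),$$
which has norm at most $1$. If $\pi(b_{j2})\neq0$, then $\zeta^{-j}\pi(a)$ is self-adjoint with spectrum in an interval of length $2$. Thus $\Vert D(a,M(A))\Vert\leq2$.

If $z\in Z$ has the value $t$ on $\wh L$, then (\ref{reach}) gives
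$$\Vert a-z\Vert\geq\max_j|(\gamma+5)\zeta^j-t|\geq\gamma+5.$$
Hence $K(M(A))\geq(\gamma+5)/2=3+\frac1{14}$.
\end{proof}

For this group $\kappa=\frac72$. So the hypothesis on the orbits cannot be removed from Theorems~\ref{lower} and~\ref{conn}.

\begin{thebibliography}{99}

\bibitem{AKSI} R. J. Archbold, E. Kaniuth and D. W. B. Somerset, Norms of inner derivations for multiplier algebras of $C^*$-algebras and group $C^*$-algebras, J. Funct. Anal. 262 (2012), 2050--2073.

\bibitem{AKSII} R. J. Archbold, E. Kaniuth and D. W. B. Somerset, Norms of inner derivations for multiplier algebras of $C^*$-algebras and group $C^*$-algebras, II, Adv. Math. 280 (2015), 225--255; arXiv:1504.07030.

\bibitem{Bag} L. Baggett, A description of the topology on the dual spaces of certain locally compact groups, Trans. Amer. Math. Soc. 132 (1968), 175--215.

\bibitem{Bre} G. E. Bredon, Introduction to Compact Transformation Groups, Academic Press, 1972.

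\bibitem{BKK} S. Burciu, L. Kadison and B. K\"ulshammer, On subgroup depth, Int. Electron. J. Algebra 9 (2011), 133--166.

\bibitem{EE} S. Echterhoff and H. Emerson, Structure and $K$-theory of crossed products by proper actions, Expo. Math. 29 (2011), 300--344.

\bibitem{Gro} F. D. Grosshans, Algebraic Homogeneous Spaces and Invariant Theory, Lecture Notes in Math. 1673, Springer, 1997.

\bibitem{Kna} A. W. Knapp, Lie Groups Beyond an Introduction, 2nd ed., Birkh\"auser, 2002.

\bibitem{KV} A. W. Knapp and D. A. Vogan, Cohomological Induction and Unitary Representations, Princeton University Press, 1995.

\bibitem{Laz} A. J. Lazar, Quotient spaces determined by algebras of continuous functions, Israel J. Math. 179 (2010), 145--155.

\bibitem{Ped} G. K. Pedersen, $C^*$-Algebras and their Automorphism Groups, Academic Press, 1979.

\bibitem{Som} D. W. B. Somerset, The inner derivations and the primitive ideal space of a $C^*$-algebra, J. Operator Theory 29 (1993), 307--321.

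\bibitem{Sta} J. G. Stampfli, The norm of a derivation, Pacific J. Math. 33 (1970), 737--747.

\bibitem{Wil} B. Wilking, Positively curved manifolds with symmetry, Ann. of Math. 163 (2006), 607--668.

\bibitem{WZ} J. F. Willenbring and G. Zuckerman, Small semisimple subalgebras of semisimple Lie algebras, arXiv:math/0408302.

\end{thebibliography}
\end{document}
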